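\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{hyp}[main]{Hypothesis}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\eps}{\epsilon}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tel}{tel}

\begin{document}

\title{A short proof that quantum cohomology deforms symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borman, Sheridan and Varolgunes that the quantum cohomology of a closed monotone symplectic manifold is a deformation of the symplectic cohomology of a simple crossings divisor complement. The deformed differential is given by a closed formula on the symplectic cochain complex itself, for arbitrary weights and over any commutative ring.
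\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric setup}

We work in the setting of \cite{BSV}. It consists of a closed symplectic $2n$-manifold $(M,\omega)$, a simple crossings symplectic divisor $D=D_1\cup\dots\cup D_N$ as defined in \cite{TMZ}, a real number $\kappa>0$, and \emph{weights} $\lambda_i\in\Q_{>0}$, related by
\[
[\omega]=2\kappa\,c_1(M),\qquad 2c_1(M)=\sum_i\lambda_i\,\mathrm{PD}(D_i)\qquad\text{in }H^2(M;\R).
\]
Put $X=M\setminus D$, and write $u\cdot\bl=\sum_i\lambda_i\,(u\cdot D_i)$ for a surface $u$ whose boundary lies in $X$. There is a primitive $\theta$ of $\omega|_X$ which makes $X$ a finite type convex symplectic manifold and satisfies
\begin{equation}\label{eq:theta}
\int_u\omega-\int_{\partial u}\theta=\kappa\,u\cdot\bl\qquad\text{for }u\in H_2(M,X).
\end{equation}
For any commutative ring $\Bbbk$ we therefore have a symplectic cochain complex $(SC^*(X;\Bbbk),d)$, with cohomology $SH^*(X;\Bbbk)$. The weights give it a $\Q$-grading. The following condition will be needed only for the convergence of a spectral sequence.

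\begin{hyp}\label{hyp}
No weight $\lambda_i$ exceeds $2$.
\end{hyp}

\subsection{The deformation and its spectral sequence}

The weights generate a group $A=a_0\Z\subset\Q$, with $a_0>0$. Its group ring is $\Lambda=\Bbbk[A]=\Bbbk[q^{\pm1}]$, where $e^a$ has degree $a$ and $q=e^{a_0}$. Set
\[
QH^*(M;\Lambda)=H^*(M;\Bbbk)\otimes_\Bbbk\Lambda,\qquad SC_\Lambda=SC^*(X;\Bbbk)\otimes_\Bbbk\Lambda .
\]
We filter $SC_\Lambda$ by the submodules $\cQ_{\ge p}=SC^*(X;\Bbbk)\otimes q^p\,\Bbbk[q]$, and extend $d$ to it linearly.

\begin{main}\label{thm:B}
For a suitable choice of the auxiliary data defining $SC^*(X;\Bbbk)$, there is a $\Lambda$-linear differential $\partial$ of degree one on $SC_\Lambda$ such that
\begin{enumerate}
\item $(\partial-d)(\cQ_{\ge p})\subset\cQ_{\ge p+1}$ for all $p$;
\item $H^*(SC_\Lambda,\partial)\cong QH^*(M;\Lambda)$ as graded $\Lambda$-modules.
\end{enumerate}
\end{main}

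\begin{main}\label{thm:C}
Under Hypothesis \ref{hyp}, the spectral sequence of $(SC_\Lambda,\partial,\cQ_{\ge\bullet})$ converges:
\[
E_1^{j,k}=SH^{k+j(1+a_0)}(X;\Bbbk)\otimes_\Bbbk\Bbbk\cdot q^{-j}\ \Longrightarrow\ QH^{j+k}(M;\Lambda),\qquad j\in\Z,\ k\in\Q.
\]
\end{main}

Theorems B and C of \cite{BSV} make these assertions for some complex $\widetilde{SC}_\Lambda$ of $\Bbbk[q]$-modules which is filtered quasi-isomorphic to $SC_\Lambda$. They follow on taking $\widetilde{SC}_\Lambda=SC_\Lambda$. The rigidity theorem for the skeleton \cite[Theorem D]{BSV} is a separate result, which we do not discuss.

\subsection{Earlier work}

The idea is to compute $QH^*(M;\Lambda)$ from Hamiltonians on $M$ whose restrictions compute $SH^*(X;\Bbbk)$. The difficulty is that these Hamiltonians have extra orbits near $D$.

In \cite{BSV} the extra orbits are removed by combining an auxiliary filtration with truncation in degree. This gives a tower of subquotient complexes, and $\widetilde{SC}_\Lambda$ is its homotopy inverse limit. Mittag-Leffler arguments are needed to compare the limit with $SC_\Lambda$ and with $QH^*(M;\Lambda)$. A further argument is needed for convergence, because the filtration on the limit is not exhaustive.

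Borman, El Alami and Sheridan \cite{BES} deform $SC_\Lambda$ itself, by a Maurer--Cartan element for its $L_\infty$ structure. They assume Hypothesis \ref{hyp} and work over a field of characteristic zero, and they rely on \cite{BSV} to discard the extra orbits. When $D$ is smooth and anticanonical, Pomerleano and Seidel \cite{PS} deform the complex directly over any ring. They use marked points constrained to $D$, and gaps between consecutive slopes, to prevent breaking along orbits in $D$. Both papers obtain finer information, which we do not recover. For related results on relative symplectic cohomology see \cite{Sun,Gro}.

Our geometric ideas come from \cite{BSV}: the shape of the Hamiltonians, the growth of the mixed index of the extra orbits, and the use of the integrated maximum principle of \cite{AS} to get positivity of intersection. We prove what we need of these from scratch. Working only near $D$, and with the mean index in place of the exact index, makes this brief. The new step is the way the extra orbits are removed. The algebra behind it is the familiar Gaussian elimination for complexes (see e.g.\ \cite{BN}).

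\subsection{Outline of proofs}

We take small perturbations $H_w$ of multiples $\ell_wG$ of a single function $G$ on $M$. Their orbits are \emph{inner} or \emph{outer}, according to whether they lie in a Liouville domain $K\subset X$. The inner ones generate $SC^*(X;\Bbbk)$.

A continuation map can raise the mixed index only by a bounded amount, whereas the mixed index of the outer orbits tends to infinity with $\ell_w$. So if the $\ell_w$ grow fast enough, \emph{no continuation map has an outer orbit as output}. The telescope complex contains two copies $y$ and $\eta y$ of each orbit, and for outer orbits these two copies can now be cancelled against each other. What remains is exactly $SC_\Lambda$, with the differential
\begin{equation}\label{eq:formula}
\partial x=bx+(bf-fb)x-\eta\,b^2x,\qquad \partial(\eta x)=x-fx-\eta\,bx .
\end{equation}
Here $b$ and $f$ count Floer and continuation cylinders $u$ in $M$ between inner orbits, with weight $e^{u\cdot\bl}$. Modulo $q$ they are the differential and the continuation map of $K$. Hence $b^2$ and $bf-fb$ vanish modulo $q$, and $\partial$ reduces to $d$. This proves Theorem \ref{thm:B}. Theorem \ref{thm:C} follows because Hypothesis \ref{hyp} bounds the degrees in $SC^*(X;\Bbbk)$ from below.

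Sections \ref{s:div} and \ref{s:floer} contain background, Section \ref{s:ham} constructs $G$, and Section \ref{s:proofs} proves the theorems. The cancellation is carried out in Appendix \ref{s:alg}.

\section{Symplectic divisors}\label{s:div}

Our sign convention is $\omega(\cdot,X_H)=dH$. The Liouville vector field $Z$ is defined by $\omega(Z,\cdot)=\theta$. We use the following neighbourhood theorem.

\begin{thm}[{McLean \cite[Section 5, especially Lemmas 5.3, 5.14 and 5.17]{McL}}]\label{thm:mclean}
After an isotopy of $D$ through simple crossings divisors, which preserves the convex deformation class of $X$, there are open sets $U_i\supset D_i$, proper smooth functions $r_i:U_i\to[0,R)$, and a primitive $\theta$ satisfying \eqref{eq:theta}, such that:
\begin{enumerate}
\item $U_i$ is a disc bundle over $D_i=r_i^{-1}(0)$, and the Hamiltonian flow of $r_i$ rotates its fibres anticlockwise with period one;
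\item the flows of $r_i$ and $r_j$ preserve $U_i\cap U_j$, and $\{r_i,r_j\}=0$ there;
\item $Z(r_i)=r_i-\kappa\lambda_i$ on $U_i\setminus D$.
\end{enumerate}
\end{thm}

Symplectic cohomology is invariant under convex deformation \cite[Lemma 4.11]{McL}. As in \cite{BSV}, we count the isotopy among the auxiliary data and assume that it has been made.

Given $p\in M$, let $I=\{i:p\in D_i\}$, which may be empty. The functions $(r_i)_{i\in I}$ generate a torus action near $p$ which fixes $p$. By the equivariant Darboux theorem \cite[Theorem 22.1]{GS}, $p$ is the centre of a round Darboux ball in $\C^I\times\C^{n-|I|}$ on which $r_i=\pi|z_i|^2$ for $i\in I$. Shrink the ball until its closure misses $D_j$ for all $j\notin I$. We fix a finite cover of $M$ by such balls, call them \emph{standard balls}, and call $I$ the \emph{index set} of the ball.

\section{Hamiltonian Floer and symplectic cohomology}\label{s:floer}

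\subsection{Floer cohomology of $M$}

Let $H:S^1\times M\to\R$ be nondegenerate. A one-periodic orbit $\gamma$ with a capping disc $v$ has index and action
\[
\ind(\gamma,v)=n-\CZ(\gamma,v),\qquad \cA(\gamma,v)=\int_{S^1}H_t(\gamma(t))\,dt-\int_v\omega .
\]
Adding a sphere $B$ to the cap lowers these by $2c_1(B)$ and $2\kappa c_1(B)$ respectively. So the \emph{mixed index} of \cite{BSV},
\[
\mu(\gamma)=\ind(\gamma,v)-\kappa^{-1}\cA(\gamma,v),
\]
depends only on $\gamma$. The graded $\Lambda$-module $CF^*(M,H;\Lambda)$ is generated by capped orbits, subject to $(\gamma,v\#B)=e^{-2c_1(B)}(\gamma,v)$. This makes sense because $2c_1(B)=B\cdot\bl\in A$. We suppress orientation lines, which do not depend on the cap.

The differential and the continuation maps count rigid solutions $u:\R\times S^1\to M$ of
\begin{equation}\label{eq:floer}
\partial_su+J(\partial_tu-X_H)=0,\qquad \lim_{s\to\pm\infty}u(s,\cdot)=\gamma_\pm .
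\end{equation}
A solution sends $(\gamma_+,v\#u)$ to $\pm(\gamma_-,v)$. For a continuation map from $H_+$ to $H_-$ we always use $H=\psi(s)H_-+(1-\psi(s))H_+$, where $\psi$ is nonincreasing, equal to $1$ for $s\ll0$ and to $0$ for $s\gg0$. Since $M$ is monotone, these maps are defined over any $\Bbbk$ for generic compatible $J$. Continuation maps are quasi-isomorphisms, and $HF^*(M,H;\Lambda)\cong QH^*(M;\Lambda)$ \cite{Fl,HS,PSS}.

Every solution satisfies the pointwise identity
\begin{equation}\label{eq:energy}
|\partial_su|^2\,ds\wedge dt=u^*\omega-d\big(H(u)\,dt\big)+(\partial_sH)(u)\,ds\wedge dt .
\end{equation}

\begin{lem}\label{lem:cont}
If $\gamma_-$ occurs in the image of $\gamma_+$ under a continuation map from $H_+$ to $H_-$, then $\kappa\mu(\gamma_-)\le\kappa\mu(\gamma_+)+\max(H_+-H_-)$.
\end{lem}

\begin{proof}
We have $\partial_sH=|\psi'|(H_+-H_-)$. Integrating \eqref{eq:energy} therefore gives $\cA(\gamma_+,v\#u)-\cA(\gamma_-,v)\le\max(H_+-H_-)$. The two capped orbits have the same index.
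\end{proof}

We will estimate indices using the mean index \cite[Section 3]{SZ}. There is a continuous map $\varrho:Sp(2n)\to S^1$ which is the complex determinant on $U(n)$, and whose value on any matrix is, up to sign, a product of some of its eigenvalues. For a path $\Psi$ starting at the identity, the \emph{mean index} $\Delta(\Psi)$ is the change in $\frac1\pi\arg\varrho$ along $\Psi$. It is continuous in $\Psi$ and invariant under homotopies with fixed endpoints. For nondegenerate paths, $|\CZ-\Delta|\le n$. Applied to the linearized flow, this gives
\begin{equation}\label{eq:mean}
\ind(\gamma,v)\ge-\Delta(\gamma,v).
\end{equation}

\subsection{Symplectic cochains}\label{ss:SC}

For a cochain complex $(C,\delta)$ and a chain map $c:C\to C$, let $\tel(C,\delta,c)$ be $C\oplus\eta C$, where $\eta$ is a symbol of degree $-1$, with differential
\begin{equation}\label{eq:tel}
x\mapsto\delta x,\qquad \eta x\mapsto x-cx-\eta\,\delta x .
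\end{equation}
Suppose that $C=\bigoplus_{w\ge1}C_w$ as a complex and that $c(C_w)\subset C_{w+1}$. Then $1-c$ is injective on $H^*(C)$, so the cohomology of the telescope is its cokernel, which is $\varinjlim H^*(C_w)$.

Let $K\subset X$ be a Liouville domain whose completion $\widehat K$ is that of $X$. Take nondegenerate Hamiltonians $H_w$ on $\widehat K$ which are linear at infinity, with slopes increasing to infinity. Let $C_0=\bigoplus_wCF^*(\widehat K,H_w;\Bbbk)$, with Floer differential $b_0$ and continuation map $f_0$. Following \cite{AS}, we set
\[
(SC^*(X;\Bbbk),d)=\tel(C_0,b_0,f_0).
\]
The grading comes from a section of $(\det TM)^{\otimes2m}$, for sufficiently divisible $m$, which vanishes only along the $D_i$, to order $m\lambda_i$. If an orbit $\gamma\subset X$ has a cap $v$ in $M$, this section winds $m\,v\cdot\bl$ times along $\gamma$ in the trivialization given by $v$. So the degree of $\gamma$ in $C_0$ is
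\begin{equation}\label{eq:degree}
|\gamma|=\ind(\gamma,v)+v\cdot\bl .
\end{equation}
For such an orbit of a Hamiltonian $H$ on $M$, the element
\[
[\gamma]=e^{v\cdot\bl}(\gamma,v)\in CF^*(M,H;\Lambda)
\]
is independent of $v$ and has degree $|\gamma|$. A solution $u$ of \eqref{eq:floer} between two such orbits sends $[\gamma_+]$ to $\pm e^{u\cdot\bl}[\gamma_-]$.

\subsection{Positivity of intersection}

The next lemma is the integrated maximum principle \cite[Lemma 7.2]{AS}, applied as in \cite{BSV}. Let $\rho:M\to\R$ be smooth and let $0<\sigma_1<\sigma_2$. Suppose that $\{\rho\le\sigma_2\}\subset X$, and that $Z(\rho)=\rho$ on the \emph{neck} $\{\sigma_1\le\rho\le\sigma_2\}$.

\begin{lem}\label{lem:pos}
Assume that $\theta\circ J=d\rho$ and $H=\ell(s)\rho$ on the neck, and that $\partial_sH\le0$ on $\{\rho\ge\sigma_1\}$. Let $u$ solve \eqref{eq:floer} with both limits in $\{\rho<\sigma_1\}$. If $u$ is not contained in $\{\rho\le\sigma_1\}$, then $u\cdot\bl>0$.
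\end{lem}

\begin{proof}
Choose a regular value $\sigma'\in(\sigma_1,\sigma_2)$ of $\rho\circ u$ such that $\Sigma=\{\rho\circ u\ge\sigma'\}$ is nonempty. Then $\Sigma$ is a compact surface with nonempty boundary, and it contains $u^{-1}(D)$. Integrating \eqref{eq:energy} over $\Sigma$ and using \eqref{eq:theta},
\[
0\le\int_\Sigma u^*\omega-\int_{\partial\Sigma}H\,dt=\kappa\,u\cdot\bl+\int_{\partial\Sigma}\big(u^*\theta-H\,dt\big).
\]
On the neck, $\theta(X_H)=Z(H)=H$ and $d\rho(X_H)=0$. Equation \eqref{eq:floer} says that $Y=du-X_H\otimes dt$ satisfies $Y=-J\circ Y\circ j$, where $j$ is the complex structure of the cylinder. So along $\partial\Sigma$,
\[
u^*\theta-H\,dt=\theta\circ Y=-d(\rho\circ u)\circ j .
\]
If $\xi$ is a positively oriented tangent vector to $\partial\Sigma$, then $j\xi$ points into $\Sigma$, so $d(\rho\circ u)(j\xi)>0$. Hence the last integral is negative.
\end{proof}

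In the completion of $\{\rho\le\sigma_1\}$ the form $\omega$ is exact, so the same computation holds with $0$ in place of $\kappa\,u\cdot\bl$. It shows that solutions there never leave $\{\rho\le\sigma_1\}$.

\section{The Hamiltonian}\label{s:ham}

\subsection{A Liouville coordinate near $D$}

Write $\lmax=\max_i\lambda_i$. Fix $0<\eps<1/8$ so small that $7\eps\lmax\le1$, and that each set $\{r_i\le4\eps\kappa\lambda_i\}$ is compact and misses every standard ball whose index set does not contain $i$.

Let $\phi$ be a smooth positive nonincreasing function with $\phi(s)=1-s$ for $s\le3\eps$, which is constant for $s\ge4\eps$. The function $x_i=\phi(r_i/\kappa\lambda_i)$ extends by a constant to a smooth function $M\to(0,1]$. By Theorem \ref{thm:mclean}(3),
\begin{equation}\label{eq:x}
x_i=1-\frac{r_i}{\kappa\lambda_i}\quad\text{and}\quad Z(x_i)=x_i\qquad\text{wherever }x_i>1-3\eps,
\end{equation}
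the second equation being understood away from $D$.

We now smooth $\max_ix_i$ in a homogeneous way. Choose a smooth function $\chi$ which vanishes on $(-\infty,1-\eps]$, has positive derivative elsewhere, and has $\chi(1)=1$. Define $\rho:M\to(0,\infty)$ by
\begin{equation}\label{eq:rho}
\sum_i\chi(x_i/\rho)=1 .
\end{equation}
As a function of $\rho$, the left side has negative derivative wherever it is nonzero. It is at least $1$ at $\rho=\max x_i$, and vanishes at $\rho=\max x_i/(1-\eps)$. So \eqref{eq:rho} has a unique solution, which is a smooth function of the $x_i$ and lies between these two values. In particular $\rho\le1/(1-\eps)$ everywhere and $\rho\ge1$ on $D$. Differentiating \eqref{eq:rho} gives
\[
d\rho=\sum_im_i\,dx_i,\qquad m_i=\frac{\chi'(x_i/\rho)}{\sum_j(x_j/\rho)\,\chi'(x_j/\rho)}\ge0 .
\]
Thus $\sum m_ix_i=\rho$. Since $x_i\le\rho$, we also have $\sum m_i\ge1$.

At a point where $\rho\ge1-2\eps$ and $m_i\ne0$, we have $x_i>(1-\eps)\rho>1-3\eps$, so \eqref{eq:x} applies. Therefore, on $\{\rho\ge1-2\eps\}$,
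\begin{equation}\label{eq:drho}
d\rho=-\sum_i\frac{m_i}{\kappa\lambda_i}\,dr_i,\qquad \frac{r_i}{\kappa\lambda_i}<3\eps\ \text{ if }m_i\ne0,\qquad Z(\rho)=\rho\ \text{ away from }D.
\end{equation}
Here and below, terms with vanishing coefficient are omitted from sums involving $r_i$.

It follows that $K=\{\rho\le1-\eps\}$ is a Liouville domain in $X$. The flow lines of $Z$ issuing from $\partial K$ sweep out $X\setminus K$, so $\widehat K$ is the completion of $X$. From now on the neck is $\{1-\eps\le\rho\le1-\eps/2\}$.

Put $\sigma=1-3\eps/2$. Let $g$ be a smooth convex function with $g(\rho)=0$ for $\rho\le1-2\eps$ and $g(\rho)=\rho-\sigma$ for $\rho\ge1-\eps$. Our Hamiltonian is
\[
G=g\circ\rho,\qquad\text{and it satisfies}\qquad 0\le G\le4\eps .
\]

\subsection{Action and mean index}

For $\ell>0$ set $\nu_i=\ell\,g'(\rho)\,m_i/\kappa\lambda_i\ge0$. By \eqref{eq:drho}, the Hamiltonian vector field of $\ell G$ is $-\sum\nu_iX_{r_i}$ on all of $M$.

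\begin{lem}\label{lem:orbits}
Every one-periodic orbit $\gamma$ of $\ell G$ lies in a standard ball. For a cap $v$ in that ball,
\[
\cA(\gamma,v)=\ell G+\sum_i\nu_ir_i,\qquad \Delta(\gamma,v)=-2\sum_i\nu_i ,
\]
and $v\cdot D_i=-\nu_i$ if $\gamma\subset X$. The functions on the right are constant along $\gamma$.
\end{lem}

\begin{proof}
Take a standard ball containing $p=\gamma(0)$, with index set $I$. On this ball $x_j$ is constant and $\nu_j=0$ for $j\notin I$, while $G$ and the $\nu_i$ are functions of $(r_i)_{i\in I}$. So the flow is
\[
z_i\mapsto e^{-2\pi\sqrt{-1}\,\nu_it}z_i\qquad(i\in I),
\]
with the other coordinates fixed, and it preserves the ball. The formulas for $\cA$ and $v\cdot D_i$ follow: the $i$th coordinate of $\gamma$ either vanishes or winds $-\nu_i$ times around a disc of area $r_i$.

Let $\Theta_t$ be the unitary matrix obtained by freezing the $\nu_i$ at their values at $p$. The linearized flow at $p$ is
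\[
\Theta_t(1+tL),\qquad\text{where}\quad L\xi=-\sum_id\nu_i(\xi)\,X_{r_i}(p).
\]
The $\nu_i$ are invariant under the torus, so $L^2=0$. The element $\Theta_1$ of the torus fixes $p$, so $\Theta_1L=L=L\Theta_1$. The path $\Theta_t(1+tL)$ is homotopic, with fixed endpoints, to $\Theta_t$ followed by $\Theta_1(1+tL)$. The first piece contributes $-2\sum\nu_i$ to $\Delta$. Along the second piece the eigenvalues are constant. So $\varrho$ takes only finitely many values there, and is constant by continuity.
\end{proof}

\subsection{Nondegenerate perturbations}

Call $\ell>0$ \emph{admissible} if it is not the period of a Reeb orbit of $\theta/\rho$ on $\partial K$. The periods form a set of measure zero, so there are arbitrarily large admissible numbers.

\begin{prop}\label{prop:est}
For admissible $\ell$ there is a nondegenerate Hamiltonian $H=\ell G+P$, with $|P|\le1$ and $P=0$ near the neck, whose one-periodic orbits are contractible in $M$ and miss the neck. Call an orbit \emph{inner} if it lies in $K$ and \emph{outer} otherwise. Then we can arrange that:
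\begin{enumerate}
\item every outer orbit has $\kappa\mu(\gamma)\ge\ell/\lmax-\kappa-1$;
\item under Hypothesis \ref{hyp}, every inner orbit has $|\gamma|\ge-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The orbits of $\ell G$ lie in level sets of $\rho$, and none lies in the neck. So a generic $C^2$-small $P$ supported away from the neck makes $H$ nondegenerate. By the Arzel\`a--Ascoli theorem, as $P\to0$ in $C^2$ any sequence of orbits has a subsequence converging in $C^1$ to an orbit of $\ell G$. The linearized flows converge too.

Hence, for small $P$, each orbit $\gamma$ of $H$ lies in a standard ball with an orbit $\bar\gamma$ of $\ell G$, on the same side of the neck, whose action and mean index are within $1$ of those of $\gamma$. In the inner case the two caps also have the same intersection numbers with the $D_i$. By \eqref{eq:mean} and Lemma \ref{lem:orbits},
\[
\ind(\gamma,v)\ge2\sum_i\nu_i-1,\qquad \cA(\gamma,v)\le\ell G+\sum_i\nu_ir_i+1,
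\]
where the right sides are evaluated on $\bar\gamma$.

If $\gamma$ is outer then $g'(\rho)=1$ on $\bar\gamma$. Using \eqref{eq:drho}, $\sum m_i\ge1$ and $G\le4\eps$, we get
\[
\kappa\mu(\gamma)+\kappa+1\ \ge\ \ell\sum_im_i\Big(\frac2{\lambda_i}-\frac{r_i}{\kappa\lambda_i}\Big)-\ell G\ \ge\ \ell\Big(\frac2{\lmax}-7\eps\Big)\ \ge\ \frac\ell{\lmax}.
\]
If $\gamma$ is inner then \eqref{eq:degree} gives $|\gamma|\ge\sum_i(2-\lambda_i)\nu_i-1$, which is at least $-1$ under Hypothesis \ref{hyp}.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Choice of data}

We choose admissible numbers $\ell_w$, and Hamiltonians $H_w=\ell_wG+P_w$ as in Proposition \ref{prop:est}, by induction on $w\ge1$. The Hamiltonian $H_w$ has finitely many orbits. Let $\mu_w$ be the largest of their mixed indices, and take $\ell_{w+1}$ so large that
\begin{equation}\label{eq:fast}
\ell_{w+1}\ge\ell_w+4\qquad\text{and}\qquad \ell_{w+1}/\lmax-\kappa-1>\kappa\mu_w+2 .
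\end{equation}
Taking $P_{w+1}$ generic, we may assume that $H_w$ and $H_{w+1}$ have no common orbit, so that no continuation solution is independent of $s$.

Choose almost complex structures which on the neck are invariant under $Z$ and satisfy $\theta\circ J=d\rho$, and which are generic elsewhere. The constraint does not affect the usual transversality arguments \cite{FHS,HS}. Indeed, every cylinder is outside the neck near its ends, and every nonconstant holomorphic sphere leaves the neck because $\omega$ is exact there.

The restrictions of these data to $K$ extend to $\widehat K$, with $H_w=\ell_w(\rho-\sigma)$ outside $K$. We use the extensions to define $(C_0,b_0,f_0)$ and $SC^*(X;\Bbbk)$, as in Section \ref{ss:SC}.

\subsection{Proof of Theorem \ref{thm:B}}

Let $C=\bigoplus_wCF^*(M,H_w;\Lambda)$, with Floer differential $\delta$ and continuation map $c$. Since continuation maps are quasi-isomorphisms,
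\begin{equation}\label{eq:QH}
H^*(\tel(C,\delta,c))=\varinjlim HF^*(M,H_w;\Lambda)\cong QH^*(M;\Lambda).
\end{equation}
Write $C=S\oplus T$, where $S$ is spanned by the inner orbits and $T$ by the outer ones. The map $\gamma\mapsto[\gamma]$ identifies $C_0\otimes\Lambda$ with $S$, and hence $SC_\Lambda$ with $S\oplus\eta S$, as graded $\Lambda$-modules. Let $b$ and $f$ be the components $S\to S$ of $\delta$ and $c$.

\begin{lem}\label{lem:inner}
We have $c(C)\subset S$.
\end{lem}

\begin{proof}
Since $G\ge0$, we have $H_w-H_{w+1}\le2$. By Lemma \ref{lem:cont}, any orbit $\gamma$ in the image of $CF^*(M,H_w;\Lambda)$ has $\kappa\mu(\gamma)\le\kappa\mu_w+2$. By \eqref{eq:fast} and Proposition \ref{prop:est}(1), it is not outer.
\end{proof}

\begin{lem}\label{lem:modq}
The matrix entries of $b$ and $f$ lie in $\Bbbk[q]$, and their constant terms are the entries of $b_0$ and $f_0$.
\end{lem}

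\begin{proof}
On $\{\rho\ge1-\eps\}$ the Hamiltonian in \eqref{eq:floer} is $\ell(s)(\rho-\sigma)$ plus a perturbation which vanishes on the neck. Adding $\sigma\ell(s)$ to it does not change the equation. After this addition, its $s$-derivative on that region is zero for the differential, and for a continuation map it is
\[
\psi'(s)\big((\ell_{w+1}-\ell_w)\rho+P_{w+1}-P_w\big)\le0,
\]
because $\rho\ge1/2$ and $\ell_{w+1}-\ell_w\ge4$. So Lemma \ref{lem:pos} applies.

A solution between inner orbits has weight $e^{u\cdot\bl}$. This is $1$ if $u\subset K$, and a positive power of $q$ otherwise. By the remark after Lemma \ref{lem:pos}, the solutions in $K$ are exactly those counted by $b_0$ and $f_0$. Their signs agree, because their linearized operators do.
\end{proof}

By Lemma \ref{lem:inner} we may apply Lemma \ref{lem:cancel}. It says that \eqref{eq:formula} defines a $\Lambda$-linear differential $\partial$ on $S\oplus\eta S=SC_\Lambda$ with the same cohomology as $\tel(C,\delta,c)$. Together with \eqref{eq:QH}, this proves part (2).

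By Lemma \ref{lem:modq}, the entries of $\partial$ lie in $\Bbbk[q]$. Since $b_0^2=0$ and $b_0f_0=f_0b_0$, setting $q=0$ in \eqref{eq:formula} gives
\[
x\mapsto b_0x,\qquad \eta x\mapsto x-f_0x-\eta\,b_0x ,
\]
which is $d$. This proves part (1). \qed

\subsection{Proof of Theorem \ref{thm:C}}

The filtration is exhaustive by definition. By Proposition \ref{prop:est}(2), $SC^*(X;\Bbbk)$ vanishes in degrees below $-2$, so $\cQ_{\ge p}$ vanishes in degree $i$ once $pa_0>i+2$. Thus the increasing filtration $F_j=\cQ_{\ge-j}$ is exhaustive and bounded below in each degree. The spectral sequence of such a filtration converges to the cohomology of the complex \cite[Theorem 5.5.1]{Wei}; we apply this separately to the degrees in each coset of $\Z$ in $\Q$. By Theorem \ref{thm:B}(2), that cohomology is $QH^*(M;\Lambda)$.

Finally, $E_0^{j,k}$ is the part of $F_j/F_{j-1}$ in degree $j+k$, which is $SC^{j+k+ja_0}(X;\Bbbk)\cdot q^{-j}$. Its differential is $d$ by Theorem \ref{thm:B}(1). This gives the stated $E_1$ page. \qed

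\appendix

\section{Cancellation in a telescope}\label{s:alg}

\begin{lem}\label{lem:cancel}
Let $(C,\delta)$ be a cochain complex of $\Lambda$-modules and $c:C\to C$ a chain map. Suppose that $C=S\oplus T$ as graded modules and that $c(C)\subset S$. Let $\pi:C\to S$ be the projection, and put $b=\pi\delta|_S$ and $f=c|_S$. Then \eqref{eq:formula} defines a differential $\partial$ on $S\oplus\eta S$, and there is a quasi-isomorphism $\tel(C,\delta,c)\to(S\oplus\eta S,\partial)$.
\end{lem}

\begin{proof}
Denote the differential \eqref{eq:tel} by $\mathbf d$. For $y\in T$, the component of $\mathbf d(\eta y)=y-cy-\eta\,\delta y$ in the summand $T$ is $y$, because $cy\in S$. So $\mathbf d$ is injective on $\eta T$, and
\[
C\oplus\eta C=(S\oplus\eta S)\oplus W,\qquad\text{where}\quad W=\eta T\oplus\mathbf d(\eta T).
\]
The submodule $W$ is an acyclic subcomplex. The projection to the quotient by $W$ is therefore a quasi-isomorphism, and the quotient is $S\oplus\eta S$ as a module. It remains to compute its differential.

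Modulo $W$, every $y\in T$ satisfies $\eta y\equiv0$ and $y\equiv cy+\eta\,\pi\delta y$. Let $x\in S$. The first relation gives
\[
\mathbf d(\eta x)\equiv x-fx-\eta\,bx .
\]
The second, applied to $y=\delta x-bx\in T$, gives
\[
\mathbf dx=bx+y\equiv bx+cy+\eta\,\pi\delta y .
\]
Now $cy=\delta fx-fbx$ lies in $S$, so it equals its projection $bfx-fbx$. Also $\pi\delta y=-\pi\delta bx=-b^2x$. These are the formulas \eqref{eq:formula}.
\end{proof}

\begin{thebibliography}{TMZ18}

\bibitem[AS10]{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010), 627--718.

\bibitem[BN07]{BN} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications 16 (2007), 243--255.

\bibitem[BES24]{BES} M.~S.~Borman, M.~El Alami and N.~Sheridan, \emph{Maurer--Cartan elements in symplectic cohomology from compactifications}, arXiv:2408.09221.

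\bibitem[BSV22]{BSV} M.~S.~Borman, N.~Sheridan and U.~Varolgunes, \emph{Quantum cohomology as a deformation of symplectic cohomology}, J. Fixed Point Theory Appl. 24 (2022), article 48; arXiv:2108.08391.

\bibitem[Flo89]{Fl} A.~Floer, \emph{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. 120 (1989), 575--611.

\bibitem[FHS95]{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem[Gro25]{Gro} Y.~Groman, \emph{Boundary depth and deformations of symplectic cohomology}, arXiv:2510.17607.

\bibitem[GS84]{GS} V.~Guillemin and S.~Sternberg, \emph{Symplectic techniques in physics}, Cambridge University Press, 1984.

\bibitem[HS95]{HS} H.~Hofer and D.~Salamon, \emph{Floer homology and Novikov rings}, in The Floer memorial volume, Birkh\"auser, 1995, 483--524.

\bibitem[McL12]{McL} M.~McLean, \emph{The growth rate of symplectic homology and affine varieties}, Geom. Funct. Anal. 22 (2012), 369--442.

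\bibitem[PSS96]{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in Contact and symplectic geometry, Cambridge University Press, 1996, 171--200.

\bibitem[PS24]{PS} D.~Pomerleano and P.~Seidel, \emph{Symplectic cohomology relative to a smooth anticanonical divisor}, arXiv:2408.09039.

\bibitem[SZ92]{SZ} D.~Salamon and E.~Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992), 1303--1360.

\bibitem[Sun21]{Sun} Y.~Sun, \emph{Index bounded relative symplectic cohomology}, arXiv:2109.06146.

\bibitem[TMZ18]{TMZ} M.~F.~Tehrani, M.~McLean and A.~Zinger, \emph{Normal crossings singularities for symplectic topology}, Adv. Math. 339 (2018), 672--748.

\bibitem[Wei94]{Wei} C.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

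\end{thebibliography}

\end{document}
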